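\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\AR}{\operatorname{AR}}
\newcommand{\ANR}{\operatorname{ANR}}

\begin{document}
\title{On the Conner conjecture for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact groups for which the orbit space of every acyclic
compact space is acyclic, and we solve the same problem for
finite-dimensional spaces. We also show that the version for
finite-dimensional absolute retracts fails for every compact group of
positive dimension if the number of orbit types is not restricted.
\end{abstract}
\maketitle

\section{Introduction}

A compact Hausdorff space is called {\it acyclic} if it has the integral
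\v Cech cohomology of a point, and {\it $\F_p$-acyclic} if this holds with
coefficients in the field $\F_p$. We say that the {\it Conner conjecture
holds for a compact group $G$} in a given class of spaces if the orbit space
$X/G$ is acyclic for every acyclic $G$-space $X$ in that class.

The problem goes back to Floyd and Conner \cite{Fl,CF,Co}. Oliver \cite{Ol}
proved the conjecture for all compact Lie groups, in the class of all compact
spaces. Beyond Lie groups some restriction is needed. The group $A_p$ of
$p$-adic integers violates Smith theory \cite{Ya,BRW}: for instance, it acts
freely on the $\F_p$-acyclic $p$-adic solenoid, and the orbit space is a
circle. This leaves the problem of deciding for which compact groups the
conjecture is true. We know of no earlier solution of it. Our first theorem
shows that $A_p$ is the only obstruction. A closed subgroup isomorphic to
$A_p$ will be called {\it $p$-adic}.

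\begin{thm}\label{A}
The Conner conjecture holds for a compact group $G$ in the class of all
compact spaces if and only if $G$ has no $p$-adic subgroup for any prime $p$.

For a single prime $p$, the orbit spaces of all $\F_p$-acyclic compact
$G$-spaces are $\F_p$-acyclic if and only if $G$ has no $p$-adic subgroup.
\end{thm}

No metrizability is assumed. The theorem applies to all compact torsion
groups and to $\prod_p\Z/p$. It also applies to some connected non-Lie
groups, such as the dual of the group of rationals with square-free
denominators.

In the class of finite-dimensional spaces the answer is different.

\begin{thm}\label{B}
The Conner conjecture holds for a compact group $G$ in the class of
finite-dimensional compact spaces if and only if no finite-dimensional
quotient group of $G$ has a $p$-adic subgroup for any prime $p$.
The corresponding statement for a single prime $p$ and $\F_p$-acyclic spaces
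is also true.
\end{thm}

The finite-dimensional quotients of a locally connected compact group are Lie
groups. Hence the conjecture holds in the finite-dimensional class for all
locally connected compact groups, for example for $(S^1)^\omega$ and
$\prod_n SU(n)$. By Theorem \ref{A} and Lemma \ref{groups} below, it fails in
the class of all compact spaces for each of them that is not a Lie group.

The problem also has a form for absolute retracts. If a compact Lie group acts
with finitely many orbit types on a finite-dimensional compact $\AR$, then the
orbit space is an $\AR$ \cite{Co,Ol}. The orbit space of an {\it equivariant}
absolute retract is an $\AR$ for every compact metrizable group \cite{An}.
The construction that proves necessity in Theorems \ref{A} and \ref{B} shows
that one cannot drop both the finiteness and the equivariance hypotheses.

\begin{thm}\label{C}
Let $G$ be a compact group. Suppose that either $\dim G>0$, or for every $k$
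some finite continuous quotient of $G$ has an element whose order is the
$k$-th power of a prime. Then $G$ acts on a finite-dimensional compact
metrizable $\AR$ whose orbit space is neither contractible nor locally
contractible. This $\AR$ can be taken of dimension at most $5$ if $G=S^1$,
and of dimension at most $4$ in the second case.
\end{thm}

Theorems \ref{A} and \ref{B} are complete classifications, but Theorem
\ref{C} is not. It leaves undecided the infinite profinite groups whose Sylow
$p$-subgroups have exponent dividing $p^k$ with $k$ independent of $p$.

The positive results rest on Smith theory, Oliver's theorems, Zelmanov's
theorem on compact torsion groups, and an elementary case of cohomological
descent \cite{De}. Descent replaces the usual induction over orbit types,
which is not available here. In the examples we iterate equivariant maps that
are null-homotopic as ordinary maps, an idea of Conner and Floyd \cite{CF2}.

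\section{Preliminaries}

All spaces and groups are Hausdorff. Quotient groups are taken by closed normal
subgroups. We write $G_0$ for the identity component of $G$, $G_x$ for the
stabilizer of $x$, and $U^H$ for the set of $H$-fixed points of $U$.

In Sections 2--4 the letter $p$ denotes a prime or $0$, and $\F_0=\Q$.
By convention, no group has a $0$-adic subgroup.

\subsection{Null spaces}
Let $H^*_c$ denote sheaf cohomology with compact supports and coefficients in
$\F_p$. We call a locally compact space $U$ {\it null} if $H_c^*(U)=0$, that
is, if its one-point compactification is $\F_p$-acyclic. The empty space is
null.

A nonempty compact space $X$ is $\F_p$-acyclic if and only if the open cone
$\Con X\setminus X$ is null. The orbit space of this cone is the open cone
over $X/G$. Moreover, by the universal coefficient theorem, $X$ is acyclic if
and only if it is $\F_p$-acyclic for all $p$, including $p=0$. So the positive
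parts of Theorems \ref{A} and \ref{B} reduce to statements about null spaces.

We use the following standard properties \cite{Sh}.
\begin{enumerate}
\item[(N1)] If $F\subset U$ is closed and two of the spaces $U$, $F$,
$U\setminus F$ are null, then so is the third. A topological sum of null
spaces is null.
\item[(N2)] The intersection of a downward directed family of closed null
subsets of a locally compact space is null.
\item[(N3)] Let a compact group act on $U$, and let $\{H_\alpha\}$ be a
downward directed family of closed subgroups with intersection $H$. Then
$H^*_c(U/H)=\varinjlim H^*_c(U/H_\alpha)$.
\item[(N4)] If all fibers of a map $U\to S$ of locally compact spaces are
null, then $U$ is null.
\end{enumerate}
Properties (N2) and (N3) are the continuity of \v Cech cohomology, applied to
one-point compactifications. Property (N4) follows from the Leray spectral
sequence with compact supports.

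The next two theorems are known for compact spaces, with no hypothesis on
dimension or on orbit types. We apply them to one-point compactifications.

\begin{thm}\label{Smith}{\rm (Smith, Borel; see \cite[Ch.~III]{Br},
\cite[Ch.~III, IV]{Hs})}
Let $F$ be a finite $p$-group if $p>0$, and a torus if $p=0$. If $F$ acts on a
null space $U$, then $U^F$ is null.
\end{thm}

\begin{thm}\label{Oliver}{\rm (Oliver \cite{Ol,Ol2}; see also \cite{LMM})}
Let a compact Lie group $L$ act on a locally compact space $U$.
\begin{enumerate}
\item If $U$ is null, then $U/L$ is null.
\item If $S<L$ is closed and the Euler characteristic $\chi(L/S)$ is nonzero
in $\F_p$, then $H_c^*(U/L)\to H_c^*(U/S)$ is injective.
\end{enumerate}
\end{thm}

\subsection{Compact groups}
A compact connected abelian group $T$ is called a {\it pro-torus}. Its
character group $\hat T$ is torsion-free of rank $\dim T$. We need two
structure theorems \cite[Ch.~9]{HM}.
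\begin{enumerate}
\item[(G1)] A compact group $G$ is finite-dimensional if and only if $G_0$ is.
In that case $G$ has a profinite normal subgroup whose quotient is a Lie
group.
\item[(G2)] A compact connected group is the quotient of a product
$A\times\prod_i L_i$ by a profinite central subgroup. Here $A$ is a pro-torus
and the $L_i$ are simply connected simple compact Lie groups. The commutator
subgroup is the image of $\prod_iL_i$.
\end{enumerate}

\begin{thm}\label{Zel}{\rm (Zelmanov \cite{Ze})}
Every finitely generated subgroup of a compact torsion group is finite.
\end{thm}

\begin{lem}\label{groups}
Let $p>0$ and let the compact group $G$ have no $p$-adic subgroup. Then $G$ is
finite-dimensional, and no quotient group of $G$ has a $p$-adic subgroup.
\end{lem}

{\it Proof.} The character group of $A_p$ is the divisible group
$\Z/p^\infty$. Therefore a compact abelian group has a $p$-adic subgroup if and
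only if its character group maps onto $\Z/p^\infty$.

Suppose that $G$ is infinite-dimensional. By (G1) and (G2) it contains an
infinite-dimensional pro-torus $T$, namely the image of the product of $A$ and
of maximal tori of the $L_i$. A free subgroup of infinite rank in $\hat T$ maps
onto $\Z/p^\infty$. By divisibility this map extends to $\hat T$, a
contradiction.

Suppose that $A_p<G/N$. A lift of a topological generator of $A_p$ generates a
closed abelian subgroup $B<G$ that maps onto $A_p$. The dual inclusion
$\Z/p^\infty\to\hat B$ splits, which is again a contradiction. $\ \square$

\section{Actions of finite-dimensional groups}

The following lemma is the case of cohomological descent \cite[\S5.3]{De} that
we need.

\begin{lem}\label{descent}
Let $f\colon Y\to Z$ be a proper surjection of locally compact spaces with
totally disconnected fibers. If all fiberwise powers $Y$, $Y\times_ZY$,
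$Y\times_ZY\times_ZY,\dots$ are null, then $Z$ is null.
\end{lem}

{\it Proof.} Let $f_k\colon Y_k\to Z$ be the $(k+1)$-fold fiberwise power, and
let $\mathcal A^k$ be the direct image of the constant sheaf under $f_k$. The
map $f_k$ is proper and has profinite fibers, so its higher direct images
vanish. Hence $H_c^*(Z;\mathcal A^k)=H^*_c(Y_k)=0$.

The alternating sums of the face maps give a complex of sheaves
$$0\to\F_p\to\mathcal A^0\to\mathcal A^1\to\cdots.$$
Its stalk at $z$ is the augmented complex of locally constant functions on the
powers of $f^{-1}(z)$. Inserting a fixed point of $f^{-1}(z)$ as the first
argument is a contracting homotopy, so the complex is exact. Put
$\mathcal K^k=\ker(\mathcal A^k\to\mathcal A^{k+1})$. The long exact sequences
give
$$H^i_c(Z)\cong H^{i-1}_c(Z;\mathcal K^1)\cong\dots\cong
H_c^{-1}(Z;\mathcal K^{i+1})=0.\qquad\square$$

\begin{lem}\label{fixed}
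Let a profinite group $P$ act on a locally compact space $U$. If $U^F$ is null
for every finitely generated subgroup $F<P$, then $U/P$ is null.
\end{lem}

{\it Proof.} We apply Lemma \ref{descent} twice. The fiberwise powers of the
orbit projection $U\to U/P$ are the spaces
$$R_n=\{(x,g_1x,\dots,g_nx)\mid x\in U,\ g_i\in P\}\subset U^{n+1},
\qquad n\ge0.$$
It is enough to show that each $R_n$ is null.

The natural map $P^n\times U\to R_n$ is a proper surjection with totally
disconnected fibers. Its $k$-fold fiberwise power is
$$\{(g^1,\dots,g^k,x)\in(P^n)^k\times U\mid g^a_ix=g^b_ix
\ \text{ for all } a,b,i\}.$$
Project this space to $(P^n)^k$. The fiber over $(g^1,\dots,g^k)$ is $U^F$,
where $F$ is generated by the finitely many elements $(g_i^a)^{-1}g_i^b$.
By (N4) the fiberwise power is null. By Lemma \ref{descent}, so is $R_n$.
$\ \square$

\begin{prop}\label{findim}
Let $G$ be a finite-dimensional compact group without $p$-adic subgroups. If
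$G$ acts on a null space $U$, then $U/G$ is null.
\end{prop}

{\it Proof.} Take a profinite normal subgroup $N$ as in (G1). Since
$U/G=(U/N)/(G/N)$, Theorem \ref{Oliver}(1) reduces the claim to the group $N$.
So we may assume that $G$ is profinite.

Let $P$ be a Sylow pro-$p$ subgroup of $G$ if $p>0$, and the trivial subgroup
if $p=0$. An element of infinite order in $P$ would topologically generate a
$p$-adic subgroup. Hence $P$ is a torsion group. By Theorem \ref{Zel} its
finitely generated subgroups are finite, and by Theorem \ref{Smith} their fixed
point sets are null. Lemma \ref{fixed} shows that $U/P$ is null.

For an open normal subgroup $M$ of $G$, the index $[G:PM]$ is nonzero in
$\F_p$. Apply Theorem \ref{Oliver}(2) to the finite group $G/M$ acting on
$U/M$. It shows that $H^*_c(U/G)\to H_c^*(U/PM)$ is injective. The subgroups
$PM$ have intersection $P$. By (N3), $H_c^*(U/G)$ injects into $H^*_c(U/P)=0$.
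$\ \square$

\section{Actions with orbits of bounded dimension}

We begin with pro-tori.

\begin{lem}\label{torusfix}
Let $T$ be a pro-torus whose finite-dimensional quotients have no $p$-adic
subgroups. Let $K<T$ be closed and connected, with $\dim T/K<\infty$. If $T$
acts on a null space $U$, then $U^K$ is null.
\end{lem}

{\it Proof.} We have $\hat K=\hat T/\Lambda$, where $\Lambda$ is a pure
subgroup of finite rank.

Let $p>0$. Suppose that a nonzero element of the torsion-free group $\hat K$
is divisible by all powers of $p$. Then $\hat K$ contains a copy of $\Z[1/p]$.
Its preimage in $\hat T$ has finite rank and maps onto $\Z/p^\infty$, contrary
to the hypothesis. Thus $\bigcap_n p^n\hat K=0$. Dually, the elements of
$p$-power order are dense in $K$. So $U^K$ is the directed intersection of the
sets $U^F$ over the finite $p$-subgroups $F<K$. It is null by Theorem
\ref{Smith} and (N2).

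Let $p=0$. The homomorphisms $\hat K\to\Q$ separate points. Therefore the
finite-dimensional closed connected subgroups $K'<K$ form a directed family
with dense union. By (N2) it suffices to treat one such $K'$. Choose a
profinite subgroup $N<K'$ such that $K'/N$ is a torus. If $K'x\subset Nx$, then
the connected set $K'x$ is a point. Hence $U^{K'}\cong(U/N)^{K'/N}$. This space
is null by Proposition \ref{findim} and Theorem \ref{Smith}. $\ \square$

\begin{lem}\label{torus}
Let $T$ be as in Lemma \ref{torusfix}. If $T$ acts on a null space $U$ with
orbits of bounded dimension, then $U/T$ is null.
\end{lem}

{\it Proof.} For $x\in U$ let $\Lambda_x<\hat T$ be the annihilator of $T_x$.
Its rank is the dimension of the orbit $Tx$.

We first show that every $\lambda\in\Lambda_x$ belongs to $\Lambda_y$ for all
$y$ near $x$. Extend the function $tx\mapsto\lambda(t)$ to a continuous
function $\psi\colon U\to\mathbb C$, and put
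$$\varphi(y)=\int_T\lambda(t)^{-1}\psi(ty)\,dt.$$
Then $\varphi(x)=1$ and $\varphi(ty)=\lambda(t)\varphi(y)$. So
$\lambda\in\Lambda_y$ whenever $\varphi(y)\ne0$.

It follows that the set $U_j=\{x\mid\operatorname{rank}\Lambda_x\le j\}$ is
closed, and that the pure closure of $\Lambda_x$ is locally constant on
$U_j\setminus U_{j-1}$. Therefore $U_j\setminus U_{j-1}$ is the topological sum
of the invariant sets
$$V_K=U^K\setminus(U^K)_{j-1},$$
where $K$ runs over the closed connected subgroups with $\dim T/K=j$.

We prove by induction on $j$, for all null $T$-spaces at once, that $U_j$ and
$U_j/T$ are null. For $j=-1$ both are empty. For the inductive step, $U^K$ is
null by Lemma \ref{torusfix}. Hence $(U^K)_{j-1}$ is null by induction, and
$V_K$ is null by (N1). The group $T$ acts on $V_K$ through $T/K$, so $V_K/T$ is
null by Proposition \ref{findim}. Now (N1) shows that $U_j$ and $U_j/T$ are
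null. Finally, $U=U_j$ for large $j$. $\ \square$

\begin{lem}\label{semisimple}
Let $L=\prod_{i\in I}L_i$ be a product of connected simple compact Lie groups.
If $L$ acts on a null space $U$ with orbits of dimension at most $d$, then
$U/L$ is null.
\end{lem}

{\it Proof.} A factor $L_i$ that acts nontrivially acts almost effectively on
one of its orbits, so $\dim L_i\le d(d+1)/2$. We discard the other factors. The
Weyl groups of the remaining ones have bounded order.

Let $T_i$ be a maximal torus of $L_i$. Let $S_i$ be the preimage, in the
normalizer of $T_i$, of a Sylow $p$-subgroup of the Weyl group. For $p=0$ we
take $S_i=T_i$. Then $\chi(L_i/S_i)$ is the index of $S_i/T_i$ in the Weyl
group, so it is nonzero in $\F_p$. Put $T=\prod T_i$ and $S=\prod S_i$.

The group $\hat T$ is free abelian, so the finite-dimensional quotients of $T$
are tori. By Lemma \ref{torus}, $U/T$ is null. The group $S/T$ is profinite of
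finite exponent. By Proposition \ref{findim}, $U/S$ is null.

For a finite set $J\subset I$ put
$H_J=\prod_{i\in J}S_i\times\prod_{i\notin J}L_i$. Apply Theorem
\ref{Oliver}(2) to the action of $\prod_{i\in J}L_i$ on
$U/\prod_{i\notin J}L_i$. It shows that $H_c^*(U/L)\to H_c^*(U/H_J)$ is
injective. The groups $H_J$ have intersection $S$. By (N3), $H_c^*(U/L)$
injects into $H_c^*(U/S)=0$. $\ \square$

\begin{prop}\label{bounded}
Let $G$ be a compact group whose finite-dimensional quotients have no $p$-adic
subgroups. If $G$ acts on a null space $U$ with orbits of dimension at most
$d$, then $U/G$ is null.
\end{prop}

{\it Proof.} Let $D$ be the commutator subgroup of $G_0$, and put $T=G_0/D$.
We pass to orbit spaces along the series $D<G_0<G$. By (G2) and Lemma
\ref{semisimple}, $U/D$ is null. We now check the two hypotheses of Lemma
\ref{torus} for the action of $T$ on $U/D$.

Suppose that a $T$-orbit has dimension at least $j$. Then it maps equivariantly
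onto a $j$-dimensional quotient torus of $T$, and so does the $G_0$-orbit above
it. Lift the $j$ coordinate one-parameter subgroups of this torus to $G_0$.
Their product embeds a small $j$-cube in the $G_0$-orbit. Hence $j\le d$.

The compact group $G$ acts on the discrete group $\hat T$ with finite orbits.
So each finite-rank subgroup of $\hat T$ lies in a $G$-invariant one. Dually,
each finite-dimensional quotient of $T$ is a quotient of a finite-dimensional
group $T/K$ with $K$ normal in $G/D$. The group $T/K$ is the identity component
of $(G/D)/K$, which is a finite-dimensional quotient of $G$ by (G1). Thus $T/K$
has no $p$-adic subgroup. By Lemma \ref{groups}, neither do its quotients.

By Lemma \ref{torus}, $U/G_0$ is null. It remains to apply Proposition
\ref{findim} to the zero-dimensional quotient $G/G_0$. $\ \square$

\section{A tower of Moore spaces}

From now on $p$ is a prime. Let $E(m)$ be the union of $m$ discs $D^2\times a$,
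$a\in\Z/m$, with their boundary circles identified. It is homotopy equivalent
to a wedge of $2$-spheres. The group $\Z/m$ acts freely on it by
$$(z,a)\mapsto(e^{2\pi i/m}z,\ a+1).$$
The orbit space is a Moore space with fundamental group $\Z/m$.

Put $m_j=p^{2^j}$ and $E_j=E(m_j)$. Let $A_p$ act on $E_j$ through $\Z/m_j$,
and put $P_j=E_j/A_p$.

\begin{lem}\label{tower}
There are $A_p$-maps $E_{j+1}\to E_j$ that are null-homotopic as ordinary maps
and induce isomorphisms $\F_p\cong H^1(P_j;\F_p)\to H^1(P_{j+1};\F_p)$.
\end{lem}

{\it Proof.} Put $m=m_j$, so that $m_{j+1}=m^2$. On the circle we take the
equivariant map $z\mapsto z^m$. It has degree $m$, so it extends to a map of the
disc $D^2\times0$ having degree one over each of the $m$ discs of $E(m)$. The
group $\Z/m^2$ permutes the discs of $E(m^2)$ freely and transitively, and we
extend the map by e\-qui\-va\-riance.

On cellular chains, every disc of $E(m^2)$ goes to the sum of all discs of
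$E(m)$. The group $H_2(E(m^2))$ is generated by differences of discs, so it maps
to zero. Both spaces have the homotopy type of wedges of $2$-spheres. Hence the
map is null-homotopic by the Hurewicz theorem.

On the fundamental groups of the orbit spaces the map induces the reduction
$\Z/m^2\to\Z/m$. This gives the last assertion. $\ \square$

\begin{prop}\label{example}
If a compact group $G$ has a $p$-adic subgroup, then it acts on an acyclic
compact space $X$ with $H^2(X/G;\F_p)\ne0$. If $G$ is finite-dimensional, then
$X$ can be chosen finite-dimensional and metrizable.
\end{prop}

{\it Proof.} Countably many finite-dimensional representations of $G$ separate
the points of $A_p$. So we may pass to a metrizable quotient of $G$ in which
$A_p$ embeds. This quotient is finite-dimensional if $G$ is.

Let $E=\varprojlim E_j$. By Lemma \ref{tower}, $E$ is an acyclic free
$A_p$-space. Its orbit space $P=\varprojlim P_j$ has dimension at most $2$, and
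$H^1(P;\F_p)=\F_p$.

The projection $q\colon G\times_{A_p}E\to G/A_p$ has fibers homeomorphic to
$E$. By the Vietoris--Begle theorem it is an isomorphism on cohomology. So its
mapping cone $X$ is an acyclic compact $G$-space. The orbit space $X/G$ is the
suspension of $P$, and hence $H^2(X/G;\F_p)=\F_p$.

The orbit projection $G\times_{A_p}E\to P$ has fibers homeomorphic to $G$. By
the Hurewicz dimension theorem its domain has dimension at most $\dim G+2$.
Thus $\dim X\le\dim G+3$. $\ \square$

\medskip
{\it Proof of Theorem \ref{A}.} Necessity follows from Proposition
\ref{example}. Conversely, if $G$ has no $p$-adic subgroup, then it is
finite-dimensional by Lemma \ref{groups}. Proposition \ref{findim}, applied to
the open cone over $X$, proves the statement for $p$. Applying it for all primes
and for $p=0$ gives the integral statement. $\ \square$

\medskip
{\it Proof of Theorem \ref{B}.} For necessity, apply Proposition \ref{example}
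to a finite-dimensional quotient of $G$ that contains $A_p$. For sufficiency,
apply Proposition \ref{bounded} to the open cone over $X$, whose orbits have
dimension at most $\dim X$. As before, the integral statement follows from the
statements for all primes and for $p=0$. $\ \square$

\section{Proof of Theorem \ref{C}}

We first replace the infinite tower by long finite chains of $\ANR$s of bounded
dimension.

\begin{lem}\label{chain}
Let $G$ be as in Theorem \ref{C}. There is an integer $r\ge0$ such that for
every $N\ge2$ there exist compact metrizable $G$-spaces with fixed base points
and pointed $G$-maps
$$Y_0\to Y_1\to\dots\to Y_{N-1}\to Y_N=\{*\}$$
with the following properties:
\begin{enumerate}
\item each $Y_i$ is an $\ANR$ of dimension at most $r+3$;
\item each map is null-homotopic as an ordinary map;
\item the composition $Y_0/G\to Y_{N-1}/G$ is not null-homotopic.
\end{enumerate}
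One can take $r=1$ for $G=S^1$, and $r=0$ in the second case of Theorem
\ref{C}.
\end{lem}

{\it Proof.} In the first case of Theorem \ref{C}, fix a Lie quotient of $G$ of
positive dimension $r$. In the second case put $r=0$. Let $k=(r+1)(N-1)$. In
both cases there are a prime $p$ and an $r$-dimensional Lie quotient $L$ of $G$
containing a cyclic subgroup $C$ of order $m_k$. The group $C$ acts on
$E_0,\dots,E_k$. For $j\le k$ put
$$(Z_j,K_j)=(L\times_C\Con E_j,\ L\times_CE_j).$$
This is a compact polyhedral pair of dimension $r+3$. It is a bundle of pairs
over $L/C$ with fiber $(\Con E_j,E_j)$. Hence it is $2$-connected, and
$\pi_i(Z_j,K_j)\cong\pi_{i-1}(E_j)$ naturally.

By Lemma \ref{tower}, the maps $(Z_j,K_j)\to(Z_{j-1},K_{j-1})$ are trivial on
all relative homotopy groups. The identity of $Z_j$ is homotopic relative to
$K_j$ to a map taking the $2$-skeleton into $K_j$. After composing with each
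successive map of the tower, we can push the cells of one more dimension into
the subspace. So the composition of $r+1$ consecutive maps is homotopic,
relative to $K_j$, to a map into $K_{j-r-1}$. The induced map
$Z_j/K_j\to Z_{j-r-1}/K_{j-r-1}$ is therefore null-homotopic.

Put $Y_i=Z_j/K_j$ with $j=k-(r+1)i$, for $0\le i<N$. Then (1) and (2) hold. The
orbit space of $Z_j/K_j$ is the suspension of $P_j$, so (3) follows from Lemma
\ref{tower}. $\ \square$

\medskip
Let $W_N$ be the unreduced mapping telescope of this chain. It is a compact
$\ANR$ of dimension at most $r+4$ by the adjunction theorem \cite{Bo}. Let
$h\colon W_N\to[0,1]$ be the telescope coordinate, so that $h^{-1}(i/N)=Y_i$.
The base points sweep out an arc $I\subset W_N$ of $G$-fixed points. We identify
$I$ with $[0,1]$, so that $h$ becomes an invariant retraction onto $I$.

\begin{lem}\label{deform}
There is a nonequivariant homotopy from the identity of $W_N$ to $h$ that is
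stationary on $I$ and changes the coordinate $h$ by at most $3/N$.
\end{lem}

{\it Proof.} Write $W[i,j]=h^{-1}([i/N,j/N]\cap[0,1])$. For $j\le N$ this
$\ANR$ deformation retracts to $Y_j$. By Lemma \ref{chain}(2), and since $Y_N$
is a point, every inclusion $W[i,j]\subset W[i,j+1]$ is null-homotopic. Borsuk's
homotopy extension theorem now gives the following.
\begin{enumerate}
\item[$(*)$] A map from a closed subset of a metrizable compactum into $W[i,j]$
extends to a map of the whole compactum into $W[i,j+1]$.
\end{enumerate}

The required homotopy is prescribed on $(W_N\times\{0,1\})\cup(I\times[0,1])$.
By $(*)$ it extends over each $Y_i\times[0,1]$ with values in $W[i,i+1]$. The
part of it that is now defined inside $W[i,i+1]\times[0,1]$ has values in
$W[i,i+2]$. By $(*)$ this part extends over $W[i,i+1]\times[0,1]$ with values in
$W[i,i+3]$. $\ \square$

\medskip
{\bf Construction of $X$.} Let $J=[-1,1]$. For every $N\ge2$ take two copies
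$W_N^+$ and $W_N^-$ of $W_N$. Attach $W_N^\pm$ to $J$ along $I$ by the map
$t\mapsto\pm t$, and let $X$ be the resulting set. The retractions combine into
a map $h\colon X\to J$. Let $u_N^\pm\colon X\to W_N^\pm/I$ be the quotient map
on $W_N^\pm$, sending all other points to the base point. Choose metrics
$d_N\le1$ on the spaces $W_N/I$, and put
$$d(x,y)=|h(x)-h(y)|+\sum_{N,\pm}2^{-N}d_N\big(u_N^\pm(x),u_N^\pm(y)\big).$$
This metric induces the original topology on each $W_N^\pm$, and
$d(x,h(x))\le2^{-N}$ for $x\in W_N^\pm$. So $X$ is compact. By the countable sum
theorem, $\dim X\le r+4$. The action of $G$ is continuous, because $h$ and the
$u_N^\pm$ embed $X$ equivariantly in a product of $G$-spaces.

\medskip
{\bf $X$ is an $\AR$.} Let $X_n$ be the union of $J$ and of the spaces $W_N^\pm$
with $N\le n$. It is an $\ANR$, being obtained by gluing finitely many compact
$\ANR$s along arcs.

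Take the stationary homotopy on $X_n$ and the homotopy of Lemma \ref{deform} on
each $W_N^\pm$ with $N>n$. These homotopies agree on $J$. On $W_N^\pm$ the
tracks have diameter at most $6/N+2^{-N}$. Hence we obtain a continuous
deformation retraction of $X$ onto $X_n$, whose tracks become uniformly small as
$n\to\infty$. By Hanner's domination theorem \cite{Ha}, $X$ is an $\ANR$. It is
contractible because $X_1=J$. Therefore it is an $\AR$.

\medskip
{\bf $X/G$ is not locally contractible.} We regard $J$ as a subset of $X/G$, and
keep the letter $h$ for the induced retraction. Put $O=h^{-1}(-1,1)\subset X/G$.
Let $B_N$ be the copy of $Y_0/G$ in $W_N^+/G$. The sets $B_N$ converge to the
point $0\in J$.

Define $c_N\colon O\to Y_{N-1}/G$ as follows. On $O\cap(W_N^+/G)$ it is induced
by the maps $Y_i\to Y_{N-1}$ of the chain, forgetting the telescope coordinate.
Elsewhere it takes the base point as its value. The two definitions agree on
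$J$, and each is continuous on a closed subset of $O$. So $c_N$ is continuous.

By Lemma \ref{chain}(3), the restriction of $c_N$ to $B_N$ is not
null-homotopic. On the other hand, $c_N$ is constant on $h^{-1}(-1,0)$.
Consequently:
\begin{enumerate}
\item[$(**)$] Within $O$, the set $B_N$ can be deformed neither to a point nor
into $h^{-1}(-1,0)$.
\end{enumerate}
Every neighborhood of $0$ contains some $B_N$. So $X/G$ is not locally
contractible at $0$.

\medskip
{\bf $X/G$ is not contractible.} Suppose that $H_t$ is a contraction of $X/G$,
with $H_0$ the identity. If the path $H_t(0)$ stays in $O$, then $H$ contracts
$B_N$ within $O$ for large $N$. This contradicts $(**)$.

Otherwise there is a first time $t_0$ with $|h(H_{t_0}(0))|=1/2$. By the
symmetry of the construction we may assume that $h(H_{t_0}(0))=-1/2$. For large
$N$, the homotopy $H_t$, $0\le t\le t_0$, then deforms $B_N$ within $O$ into
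$h^{-1}(-1,0)$. This again contradicts $(**)$. $\ \square$

\end{document}
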